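\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\ox}{\overline{x}}
\newcommand{\hx}{\widehat{x}}

\begin{document}

\title{Near-Optimal Learning-based Disturbance Rejection with Unknown Control Direction and Nonsmooth Value Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ran, Li and Xie combined an extended state observer (ESO) with reinforcement learning (RL) and obtained ultimate boundedness for uncertain nonlinear systems in normal form. Their theorem assumes a small mismatch of the control gain, a rank condition along the learning trajectory, and a continuously differentiable value function. We redesign the compensator, the critic and the actor so that none of these assumptions is needed. The control gain may have unknown sign. The critic weights converge exponentially from any initial value, the state approaches an arbitrarily small ball exponentially, and the cost of the whole output feedback transient is bounded in terms of the optimal cost. With increasing observer and compensator gains, the state tends to zero despite persistent disturbances, and the infinite-horizon cost is arbitrarily close to optimal, uniformly over a prescribed compact set of initial states. An example shows that locally Lipschitz stationary policies, including the usual actor networks, cannot in general give this guarantee.
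\end{abstract}

\section{Introduction}

Reinforcement learning (RL) controllers approximate the solution of the Hamilton--Jacobi--Bellman (HJB) equation while the plant is running. The standard actor--critic design reduces the squared Bellman error (BE) and needs persistence of excitation \cite{VL}. Simulation of experience \cite{KWD} also evaluates the BE at points that the plant never visits. It replaces excitation by a rank condition, which involves the future actor weights and so cannot be checked beforehand.

Ran, Li and Xie \cite{RLX} joined this technique to active disturbance rejection control \cite{Han}. An extended state observer (ESO) estimates the state and the total uncertainty, the uncertainty is cancelled, and RL is applied to the remaining nominal model. Their Theorem~1 gives convergence of the observer as its gain grows, and uniform ultimate boundedness of the state and the weight errors. It has three restrictions. The relative error of the control gain must be less than one (their Assumption~A3), the rank condition must hold for all time (their Assumption~A4), and the value function must be continuously differentiable. It also gives no bound on the cost, which may be infinite \cite[Remark~7]{RLX}.

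Other RL results address parts of this problem. An event-triggered version of the ESO design appears in \cite{Bai}. The output feedback design in \cite{Safe} adds safety constraints and keeps an excitation assumption on the extrapolated data. Asymptotic stability under state feedback is obtained in \cite{VMH} for known dynamics, using stored data and a robustifying term. Value iteration avoids an admissible initial policy \cite{BJ}, and data-driven output feedback iterations with practical stability are developed in \cite{GWV}. The critic of \cite{Osi} is stabilizing under a persistent feasibility condition, without an optimality claim.

On the side of disturbance rejection, the exact range of constant control gains tolerated by the usual ESO controller is found in \cite{CHZ}. It never contains a gain of the wrong sign. Dynamic inversion widens the range when the sign is known \cite{LMK,RWD}. An unknown sign can be handled by periodic switching functions \cite{Dra,OHP} or by extremum seeking \cite{Lu26}, but these works do not optimize an integral cost.

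A third line of work replaces the Bellman equation by an inequality, which gives a convex problem \cite{dFVR,LHPT,LMMK}. For finite-horizon problems with nonsmooth value functions, Jones and Peet \cite{JP} prove $L^1$ convergence of polynomial subsolutions, while their bound on the resulting controller uses the $W^{1,\infty}$ error. Kunisch and V\'asquez-Varas \cite{KV} construct smooth feedbacks by regularizing the exact value function. In the semiconcave case, under a Lyapunov hypothesis, their costs over growing finite horizons converge in $L^p$, $p<\infty$, with respect to the initial state.

We treat the plant of \cite{RLX} with a modified controller. The contributions are as follows.
\begin{enumerate}
\item The three restrictions of \cite[Theorem~1]{RLX} are removed. In their place are tuning rules that can always be met and that do not involve the closed-loop trajectory.
\item Ultimate boundedness is strengthened to exponential estimates and to a near-optimal cost bound for \emph{every} initial state in a prescribed compact set. We know of no earlier output feedback RL result with such a bound when the control direction is unknown and the value function is nonsmooth.
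\item The main tool is an estimate, with a constant independent of the basis, showing that an approximate HJB subsolution which is accurate on average is accurate uniformly. For this class of systems it connects the $L^1$ accuracy supplied by convex methods to closed-loop stability and performance.
\end{enumerate}

Section~II states the problem. Section~III contains the design, the theorem and its proof. Section~IV gives two analytical examples, and Section~V concludes.

\emph{Notations:} $\|\cdot\|$ is the Euclidean norm, and $\mathcal B(\Lambda)$ is the closed ball of radius $\Lambda$ about $0$ in $\R^n$. A subscript $x$ denotes a Jacobian, so $V_x$ is a row vector. We write $[\nu]_-=\max\{0,-\nu\}$.

\section{Problem Formulation}

Consider the plant
\begin{equation}\label{plant}
\dot z=f_z(x,z,\omega),\qquad
\dot x=Ax+B[f(x,z,\omega)+g(x,z,\omega)u],\qquad y=x_1 .
\end{equation}
Here $x\in\R^n$, $z\in\R^{n_z}$, the input $u$ and the disturbance $\omega$ are scalar, $Ax=[x_2,\dots,x_n,0]\T$, and $B=[0,\dots,0,1]\T$. The functions $f_z,f,g$ are $C^1$. The relative degree is $n$, that is, $g$ does not vanish. The sign of $g$ is unknown. We keep the first two assumptions of \cite{RLX}.

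\emph{Assumption A1:} $\omega$ and $\dot\omega$ are bounded.

\emph{Assumption A2:} The $z$-subsystem is bounded-input-bounded-state stable: bounds on $z(0)$, $x$ and $\omega$ determine a bound on $z$.

Write $f=f_0(x)+\Delta f$ and $g=g_0(x)+\Delta g$. The known functions $f_0,g_0$ are $C^1$, $g_0$ is bounded and nowhere zero, and $|f_0(x)|$ is at most a constant times $\|x\|$. The total uncertainty is $x_{n+1}=\Delta f+\Delta g\,u$. The nominal system and its cost are
\begin{gather}
\dot\xi=F(\xi,v)\triangleq A\xi+B[f_0(\xi)+g_0(\xi)v],\label{nom}\\
J(\xi,v)=\int_0^\infty r(\xi,v)\,dt,\qquad r(x,v)=Q(x)+Rv^2,\nonumber
\end{gather}
where $R>0$, $Q$ is $C^2$, $Q(0)=0$, and $Q(x)\ge q\|x\|^2$ with $q>0$. A solution $(\xi,v)$ of \eqref{nom} with locally square integrable $v$ is called a \emph{nominal pair}. The value function $V^*(x)$ is the infimum of $J$ over nominal pairs with $\xi(0)=x$. No regularity of $V^*$ is assumed. Where $V^*$ is differentiable, the optimal policy is $u_0^*(x)=-g_0(x)V_x^*(x)B/(2R)$.

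\emph{Remark 1:} In \cite{RLX}, $f_0$ is bounded, and $f_0(0)=0$ is implicit because otherwise no nominal pair has finite cost. This implies our growth condition. Our condition on $Q$ covers the positive definite quadratic costs used in the proof and the examples of \cite{RLX}. \hfill$\blacksquare$

To measure performance, define the \emph{effective input}
\begin{equation}\label{ue}
u_e=u+x_{n+1}/g_0(x).
\end{equation}
Whatever controller is used, $(x,u_e)$ is a nominal pair, so $J(x,u_e)\ge V^*(x(0))$. The ideal controller $u=u_0^*(x)-x_{n+1}/g_0(x)$ of \cite{RLX} corresponds to $u_e=u_0^*(x)$. Our aim is to approach this lower bound while measuring only $y$.

\section{ESO-based Convex Learning and Disturbance Rejection}

\subsection{Control Design}

We first fix the working region. Since $\|F(x,v)\|$ is at most a constant times $\|x\|+|v|$, there is $c_0>0$ such that
\begin{equation}\label{c0}
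2c_0|x\T F(x,v)|\le r(x,v)\quad\text{for all }x,v .
\end{equation}
Let the initial states lie in $\X_0=\mathcal B(\Lambda_0)$, with $\Lambda_0$ arbitrary. Put $\overline V(\Lambda)=\sup_{\mathcal B(\Lambda)}V^*$, which is finite by Step~1 below. Choose $\Lambda_1>1$ and $\Lambda>0$ with
\begin{equation}\label{radii}
c_0(\Lambda_1-1)^2\ge\overline V(\Lambda_0)+1,\qquad c_0\Lambda^2\ge\overline V(\Lambda_1+2)+1 .
\end{equation}
Set $\X_j=\mathcal B(\Lambda_1+j-1)$ for $j=1,2,3$, and $\X=\mathcal B(\Lambda)$. Step~1 gives $V^*\ge c_0\|x\|^2$, so $\X_0\subset\X_1\subset\X_2\subset\X_3\subset\X$. Fix $K\ge K_0$, where $K_0$ is the constant of Step~1.

Let $z(0)$ and the initial observer state range over given bounded sets. By A1 and A2, $(x,z,\omega)$ stays in a fixed compact set $\Xi$ as long as $x$ stays in $\X_1$. Choose $M$ and $M'$ so that, on $\Xi$,
\begin{equation}\label{M}
M|g|\ge|\Delta f|+K\Lambda_1|g_0|+1,\qquad M'\ge|\Delta f|+M|\Delta g| .
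\end{equation}

\emph{Observer.} Let $\varepsilon(t)=\varepsilon_0e^{-2at}$ and $\mu(t)=\mu_0e^{-at}$ with $a\ge0$. The choice $a=0$ gives constant gains. The ESO is
\begin{equation}\label{eso}
\left\{\begin{aligned}
&\dot{\hx}_i=\hx_{i+1}+l_i\varepsilon^{-i}(y-\hx_1),\quad 1\le i<n,\\
&\dot{\hx}_n=\hx_{n+1}+l_n\varepsilon^{-n}(y-\hx_1)+f_0(\ox)+g_0(\ox)u,\\
&\dot{\hx}_{n+1}=l_{n+1}\varepsilon^{-n-1}(y-\hx_1),
\end{aligned}\right.
\end{equation}
where $\lambda^{n+1}+l_1\lambda^n+\dots+l_{n+1}$ is any Hurwitz polynomial. Here $\ox$ is the Euclidean projection of $\hx=[\hx_1,\dots,\hx_n]\T$ onto $\X_1$. Let $\ox_{n+1}$ be the projection of $\hx_{n+1}$ onto $[-M',M']$. Apart from the form of the saturation, this is the observer of \cite{FK,RLX}. Increasing gains were used for ESOs in \cite{ZG}.

\emph{Compensator.} Given a nominal command $u_0(t)$, apply
\begin{equation}\label{comp}
u=M\sin\psi,\qquad \mu\dot\psi=\ox_{n+1}+g_0(\ox)(u-u_0),
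\end{equation}
with any $\psi(0)$. At an equilibrium of $\psi$ this is the static law $u=u_0-\ox_{n+1}/g_0(\ox)$ of \cite{RLX}. The sine provides a stable equilibrium for either sign of $g$. Thus \eqref{comp} combines dynamic inversion \cite{LMK,RWD} with a smooth form of Drakunov's periodic switching \cite{Dra}.

\emph{Critic.} Let $\phi$ be a vector of $C^1$ basis functions with $\phi(0)=0$. The Hamiltonian and the BE of a weight $\theta$ are
\begin{gather*}
H(x,p)=\min_v\{r(x,v)+pF(x,v)\}=Q(x)+pF(x,0)-\frac{(g_0(x)pB)^2}{4R},\\
\delta(x,\theta)=H(x,\theta\T\phi_x(x)).
\end{gather*}
Note that $\delta$ is concave in $\theta$. Following the Bellman inequality approach \cite{dFVR,LHPT,LMMK,JP}, we push the critic upward and penalize only negative BEs. Choose points $x^1,\dots,x^N\in\X$, and let $b$ be the mean of $\phi$ over $\X_3$. With $\delta_t=\delta(\ox,\hT)$ and $\delta_i=\delta(x^i,\hT)$, the update law is
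\begin{equation}\label{critic}
\dot{\hT}=\gamma\Big(b-\beta\hT+\lambda_1[\delta_t+3s]_-\nabla_\theta\delta_t
+\lambda_2\sum_{i=1}^N[\delta_i+s]_-\nabla_\theta\delta_i\Big),
\end{equation}
where $s,\beta,\gamma,\lambda_2>0$ and $\lambda_1\ge0$.

\emph{Actor.} Let $\tau,\rho\in(0,1]$, and let $\mathcal U(x)=\{j\tau\|x\|:\ j\in\mathbb Z,\ |j|\tau\le K\}$. For $\|x\|\ge\rho$, define $\widehat u_0(x,\theta)$ as the smallest minimizer of
\begin{equation}\label{actor}
\tau Rv^2+\theta\T\phi\big(x+\tau F(x,v)\big),\qquad v\in\mathcal U(x).
\end{equation}
Extend it to $\mathcal B(\rho)$ by $\widehat u_0(\lambda x,\theta)=\lambda\widehat u_0(x,\theta)$ for $\|x\|=\rho$ and $0\le\lambda<1$. Then $|\widehat u_0(x,\theta)|\le K\|x\|$ for all $x$ and $\theta$. With $t_k=k\tau$, the command is
\begin{equation}\label{hold}
u_0(t)=v_k\ \text{ on }[t_k,t_{k+1}),\qquad v_0=0,\qquad v_k=\widehat u_0(\ox(t_k),\hT(t_k))\ \ (k\ge1).
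\end{equation}
One-step lookahead and sampled discontinuous feedback are classical \cite{BCD,CLSS,GN}. They are useful here because they need only values of the critic, not its gradient.

\subsection{Stability Analysis}

For a given accuracy $s$, the critic is tuned by the following rules, in this order.
\begin{enumerate}[(T1)]
\item The basis is rich enough, and $\beta$ is small enough, that some weight $\Theta$ satisfies $|\Theta\T\phi-V^*|\le s$ and $\delta(\cdot,\Theta)\ge-s$ on $\X$, and $\beta\|\Theta\|^2\le2s$.
\item The grid is fine enough that, for every $x\in\X$, some $x^i$ satisfies $|\delta(x,\theta)-\delta(x^i,\theta)|\le s$ for all $\|\theta\|\le2\|b\|/\beta$.
\item $\lambda_2\ge\|b\|^2/(\beta s^2)$, and $e^{-\gamma\beta\tau}\big(\|\hT(0)\|+2\|b\|/\beta\big)\max_\X\|\phi\|\le s$.
\end{enumerate}
These rules do not restrict the plant. Step~2 shows that they can be met for every $s>0$ and every $\hT(0)$, for instance with monomials.

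At a point $x$ where $V^*$ is differentiable, put $\varpi_x(0)=0$ and
\[
\varpi_x(h)=\sup_{0<\|w\|\le h}\frac{|V^*(x+w)-V^*(x)-V_x^*(x)w|}{\|w\|},
\]
so that $\varpi_x(h)\to0$ as $h\to0$.

\emph{Theorem 1:} Let A1 and A2 hold. There are constants $c,\alpha,\tau^*>0$, depending only on $f_0,g_0,Q,R,K$ and the radii, with the following property. Choose $\tau\in(0,\tau^*]$, then $\rho$ sufficiently small, then $s$ sufficiently small, and tune the critic by (T1)--(T3). Then there are $\mu^*,c'>0$ such that, for all
\[
0<\mu_0\le\mu^*,\qquad 0<\varepsilon_0\le\mu_0^2,\qquad 0\le a\le\alpha,\qquad x(0)\in\X_0,
\]
the solution of \eqref{plant}, \eqref{eso}--\eqref{hold} exists for all $t\ge0$, $x$ stays in $\X_1$, $|u|\le M$, and the following hold.
\begin{enumerate}[(i)]
\item For $t\ge\sqrt{\varepsilon_0}$ and $1\le i\le n+1$, $\ |x_i-\hx_i|\le c'\varepsilon(t)^{n+2-i}/\mu(t)$.
\item For $t\ge0$, $\ \|x(t)\|\le c\,e^{-\alpha t}\|x(0)\|+c'\mu(t)$.
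\item There is a weight $\Theta^\circ$, independent of the initial conditions and of the uncertainty, such that $\|\hT(t)-\Theta^\circ\|\le e^{-\gamma\beta t}\|\hT(0)-\Theta^\circ\|$. For $t\ge\tau$,
\begin{equation}\label{unif}
\max_{\X_2}|\hT(t)\T\phi-V^*|\le c\,s^{1/(n^2+n+2)} .
\end{equation}
\item For $t\ge\tau$ and every $x\in\X_1$ at which $V^*$ is differentiable (hence for almost every $x\in\X_1$),
\[
|\widehat u_0(x,\hT(t))-u_0^*(x)|^2\le c\|x\|\big(\tau\|x\|+\varpi_x(c\tau\|x\|)\big).
\]
\item For every $T\ge0$,
\[
\int_0^Tr(x,u_e)\,dt\le(1+c\tau)V^*(x(0))+c'\Big(\mu_0+\int_0^T\mu\,dt\Big).
\]
\end{enumerate}
In particular, if $a>0$, the state and the observer errors tend to zero exponentially, and
\begin{equation}\label{final}
V^*(x(0))\le J(x,u_e)\le(1+c\tau)V^*(x(0))+c'(1+1/a)\mu_0 .
\end{equation}

\emph{Proof:} The letters $c$ and $c'$ denote positive constants that may change from line to line. A constant $c$ depends only on the data listed in the theorem. In particular it does not depend on $\tau,\rho,s$ or the basis. A constant $c'$ may also depend on the plant, the bounds on $\omega,\dot\omega$ and the initial data, $M,M'$, the $l_i$, and $\tau$. It does not depend on $\mu_0,\varepsilon_0,a$ or time. The proof has six steps.

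\smallskip
\emph{Step 1): The value function has the following properties, where
\[
D(x,v)\triangleq\tau r(x,v)+V^*(x+\tau F(x,v))-V^*(x).
\]}
\begin{enumerate}[(P1)]
\item \emph{Every nominal pair satisfies $c_0\|\xi(t)\|^2\le J(\xi,v)$ for all $t$.}
\item \emph{On each ball, $c_0\|x\|^2\le V^*(x)\le c\|x\|^2$ and $|V^*(x)-V^*(x')|\le c(\|x\|+\|x'\|)\|x-x'\|$, with $c$ depending on the ball.}
\item \emph{There is $K_0$ such that, for all $x\in\X_1$ and $\tau\in(0,1]$, some $v$ with $|v|\le K_0\|x\|$ satisfies $D(x,v)\le c\tau^2\|x\|^2$.}
\item \emph{Given $\tau$, every sufficiently small $\rho$ has this property: if $\|x\|=\rho$, $|v|\le K\rho$ and $0<\lambda\le1$, then $D(\lambda x,\lambda v)\le\lambda^2D(x,v)+\tau^2\lambda^2\rho^2$.}
\end{enumerate}

If $J<\infty$, then $\liminf_{t\to\infty}\|\xi(t)\|=0$. Integrating \eqref{c0} gives (P1).

Any curve with $\dot\xi=A\xi+Bw$ forms a nominal pair with the input $v=(w-f_0(\xi))/g_0(\xi)$. Since $(A,B)$ is controllable, for each $p\in\R^n$ there is such a curve $\zeta_p$, with input $w_p$, that satisfies
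\begin{equation}\label{steer}
\zeta_p(0)=p,\qquad \|\zeta_p\|+|w_p|\le c\|p\|,\qquad \zeta_p=0\text{ and }w_p=0\text{ for }t>1 .
\end{equation}
For $p$ in a ball its cost is at most $c\|p\|^2$. With (P1), this gives the quadratic bounds in (P2).

Now let $x\ne0$, and let $(\xi,v)$ start at $x$ with cost at most $2V^*(x)$. Then $\sup\|\xi\|\le c\|x\|$ and $\|v\|_{L^2}\le c\|x\|$. Put $p=x'-x$. The curve $\tilde\xi=\xi+\zeta_p$ starts at $x'$ and has nominal input
\[
\tilde v=\big(f_0(\xi)-f_0(\tilde\xi)+g_0(\xi)v+w_p\big)/g_0(\tilde\xi).
\]
Hence $|\tilde v-v|\le c\|p\|(1+|v|)$ on $[0,1]$, and the two pairs agree afterwards. Since $\|Q_x(x)\|\le c\|x\|$ on balls, their costs differ by at most $c\|p\|(\|x\|+\|p\|)$. Take the infimum over $(\xi,v)$ and then exchange $x$ and $x'$. This proves (P2); the case where one point is $0$ is the quadratic bound.

For (P3), let $x\neq0$ and take a pair from $x$ with cost at most $V^*(x)+\tau^2\|x\|^2$. Then $\|\xi\|\le c\|x\|$ and
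\begin{equation}\label{dpp}
\int_0^\tau r(\xi,v)\,dt+V^*(\xi(\tau))\le V^*(x)+\tau^2\|x\|^2 .
\end{equation}
Let $\nu=(\tau^{-1}\int_0^\tau v^2dt)^{1/2}$. On $[0,\tau]$ we have $\|\xi-x\|\le c\tau(\|x\|+\nu)$. By \eqref{dpp} and (P2), $R\tau\nu^2\le c\tau\|x\|(\|x\|+\nu)$. Therefore $\nu\le K_0\|x\|$, with $K_0$ depending only on $f_0,g_0,Q,R,\Lambda_1$, and $\|\xi-x\|\le c\tau\|x\|$ on $[0,\tau]$. The mean $\bar v$ of $v$ over $[0,\tau]$ satisfies $|\bar v|\le\nu$, and
\[
\tau r(x,\bar v)\le\int_0^\tau r(\xi,v)\,dt+c\tau^2\|x\|^2,\qquad
\|\xi(\tau)-x-\tau F(x,\bar v)\|\le c\tau^2\|x\| .
\]
With \eqref{dpp} and (P2), these give $D(x,\bar v)\le c\tau^2\|x\|^2$.

For (P4), let $o(1)$ denote quantities that tend to zero with $\rho$, uniformly in the other variables. Let $x\ne0$ and $\lambda>0$ satisfy $\|x\|,\|\lambda x\|\le c\rho$. Let $(\xi,v)$ start at $x$ with cost at most $2V^*(x)$. By (P1), $\xi$ and $\lambda\xi$ stay within $O(\rho)$ of the origin. The curve $\lambda\xi$ has nominal input
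\[
\tilde v=\big(\lambda f_0(\xi)-f_0(\lambda\xi)+\lambda g_0(\xi)v\big)/g_0(\lambda\xi).
\]
Taylor expansion at $0$ gives $|\tilde v-\lambda v|\le o(1)\lambda(\|\xi\|+|v|)$ and $|Q(\lambda\xi)-\lambda^2Q(\xi)|\le o(1)\lambda^2\|\xi\|^2$. Thus $r(\lambda\xi,\tilde v)\le(1+o(1))\lambda^2r(\xi,v)$, and so $V^*(\lambda x)\le(1+o(1))\lambda^2V^*(x)$. Applying this also to $(\lambda x,1/\lambda)$ gives
\[
V^*(\lambda x)=(1+o(1))\lambda^2V^*(x).
\]
In the setting of (P4), use this identity at $x$ and at $x+\tau F(x,v)$. We also have $\|F(\lambda x,\lambda v)-\lambda F(x,v)\|\le o(1)\lambda\rho$. By (P2), $D(\lambda x,\lambda v)=\lambda^2D(x,v)+o(1)\lambda^2\rho^2$, which proves (P4).

\smallskip
\emph{Step 2): The rules (T1)--(T3) can be met. Under them, $\hT$ converges at rate $\gamma\beta$ to a weight $\Theta^\circ$, and $W={\Theta^\circ}\T\phi$ satisfies}
\begin{equation}\label{sub}
W(0)=0,\qquad H(x,W_x)\ge-3s\ \text{ on }\X,\qquad \frac1{\operatorname{vol}\X_3}\int_{\X_3}(V^*-W)\,dx\le2s .
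\end{equation}

By (P2) and Rademacher's theorem, $V^*$ is differentiable almost everywhere. For a constant input $v$ we have $V^*(x)\le\int_0^tr\,dt+V^*(\xi(t))$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{Hpos}
H(x,V_x^*(x))\ge0\quad\text{wherever $V^*$ is differentiable.}
\end{equation}
Let $V^h$ be the convolution of $V^*$ with a smooth probability density supported in $\mathcal B(h)$, $h\le1$. The Hamiltonian is concave in $p$ and locally Lipschitz. Jensen's inequality and \eqref{Hpos} therefore give $H(x,V^h_x)\ge-ch$ on $\X$. Also $|V^h-V^h(0)-V^*|\le ch$ on $\X$. Polynomials without constant term approximate $V^h-V^h(0)$ in $C^1(\X)$. Hence (T1) holds for the nonconstant monomials up to a sufficiently high degree and for small $\beta$. Rule (T2) holds for all sufficiently fine grids by uniform continuity, and (T3) holds for large $\lambda_2$ and $\gamma$.

Assume now (T1)--(T3), and define
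\[
\mathcal L(\theta)=\frac\beta2\|\theta\|^2-b\T\theta+\frac{\lambda_2}2\sum_{i=1}^N[\delta(x^i,\theta)+s]_-^2 .
\]
The map $\nu\mapsto[\nu]_-^2$ is convex and nonincreasing, and $\delta$ is concave in $\theta$. So $\mathcal L$ is $\beta$-strongly convex. Let $\Theta^\circ$ be its minimizer. From $\mathcal L(\Theta^\circ)\le\mathcal L(0)=0$ we get
\begin{equation}\label{thb}
\|\Theta^\circ\|\le2\|b\|/\beta,\qquad \lambda_2\sum_{i=1}^N[\delta(x^i,\Theta^\circ)+s]_-^2\le\|b\|^2/\beta .
\end{equation}
By (T3), $\delta(x^i,\Theta^\circ)\ge-2s$ for every $i$. By (T2), $\delta(\cdot,\Theta^\circ)\ge-3s$ on $\X$. Comparison with the weight in (T1) gives
\begin{equation}\label{cmp}
-b\T\Theta^\circ\le\mathcal L(\Theta^\circ)\le\mathcal L(\Theta)\le s-b\T\Theta .
\end{equation}
Since $b\T\theta$ is the mean of $\theta\T\phi$ over $\X_3$, \eqref{sub} follows.

The law \eqref{critic} is $\dot{\hT}=-\gamma\nabla\mathcal L_t(\hT)$, where $\mathcal L_t=\mathcal L+\frac{\lambda_1}2[\delta(\ox(t),\cdot)+3s]_-^2$. This function is also $\beta$-strongly convex. Since $\ox(t)\in\X$, the added term has zero gradient at $\Theta^\circ$, so $\nabla\mathcal L_t(\Theta^\circ)=0$. Consequently
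\[
\tfrac{d}{dt}\|\hT-\Theta^\circ\|^2\le-2\gamma\beta\|\hT-\Theta^\circ\|^2
\]
along any observer trajectory.

\smallskip
\emph{Step 3): For small $s$, every $W\in C^1(\X)$ satisfying \eqref{sub} obeys $\max_{\X_2}|W-V^*|\le c\,s^{1/(n^2+n+2)}$.}

If a nominal pair stays in $\X$ on $[0,T]$, the inequality $H(x,W_x)\ge-3s$ gives
\begin{equation}\label{diss}
W(\xi(0))\le W(\xi(T))+\int_0^Tr(\xi,v)\,dt+3sT .
\end{equation}
Let $x\in\X_3$, and take a pair from $x$ with cost at most $V^*(x)+\sqrt s$. Since $r\ge q\|\xi\|^2$, there is $T_1\le s^{-1/2}$ with $\|\xi(T_1)\|^2\le c\sqrt s$. Follow this pair until $T_1$, and then steer to the origin by \eqref{steer}. The total cost is at most $V^*(x)+c\sqrt s$, which is at most $V^*(x)+1$ for small $s$. By (P1) and \eqref{radii}, the whole path lies in $\X$. Applying \eqref{diss} with $T=T_1+1$ gives $W(x)\le V^*(x)+c_1\sqrt s$, where $c_1$ is a constant of type $c$. Hence the gap $G=V^*-W+c_1\sqrt s$ satisfies
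\begin{equation}\label{gap}
G\ge0\ \text{ on }\X_3,\qquad\int_{\X_3}G\,dx\le c\sqrt s .
\end{equation}

We next show that a large gap at one point forces a large gap on a set of known volume. Fix $x'\in\X_2$ and a small $h>0$. Let $S_h$ be the set of initial points of the curves with $\dot\xi=A\xi+Bw$, $|w|\le1$ and $\xi(h)=x'$. Thus
\[
S_h=e^{-Ah}x'-\mathcal R_h,\qquad\mathcal R_h=\Big\{\int_0^he^{-At}Bw(t)\,dt:\ |w|\le1\Big\}.
\]
The $i$th entry of $e^{-At}B$ is $(-t)^{n-i}/(n-i)!$, so $\mathcal R_h=\operatorname{diag}(h^n,\dots,h)\mathcal R_1$. The convex set $\mathcal R_1$ has nonempty interior by controllability. Therefore $\operatorname{vol}S_h=h^m\operatorname{vol}\mathcal R_1>0$, where $m=n(n+1)/2$.

These curves stay within distance $ch\le1$ of $x'$, hence in $\X_3$, and their nominal inputs are bounded by $c$. For $x\in S_h$, \eqref{diss} and (P2) give $W(x)\le W(x')+ch$ and $V^*(x)\ge V^*(x')-ch$. So $G(x')\le G(x)+ch$. Averaging over $S_h$ and using \eqref{gap},
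\[
0\le G(x')\le ch+c\sqrt s\,h^{-m}.
\]
The choice $h=s^{1/(2m+2)}$ proves the claim.

By Step~2, \eqref{thb} and (T3), $|\hT(t)\T\phi-W|\le s$ on $\X$ for $t\ge\tau$. This gives \eqref{unif}, so (iii) holds as long as the solution exists.

\smallskip
\emph{Step 4): If $\tau$, $\rho$ and $s$ are chosen small in this order, then (iv) holds and}
\begin{equation}\label{Dact}
D\big(x,\widehat u_0(x,\hT(t))\big)\le c\tau^2\|x\|^2\qquad(x\in\X_1,\ t\ge\tau).
\end{equation}

For $x\in\X_1$ and $|v|\le K\|x\|$ we have $\|\tau F(x,v)\|\le c\tau\|x\|$. So $x+\tau F(x,v)\in\X_2$ when $\tau^*$ is small. Choose $\rho$ by (P4). Then choose $s$ so that the right side of \eqref{unif} is at most $\tau^2\rho^2$.

Let $\|x\|\ge\rho$. Round the input of (P3) toward zero to a point of $\mathcal U(x)$. This changes the input by at most $\tau\|x\|$, and by (P2) it changes $D$ by at most $c\tau^2\|x\|^2$. Up to a term independent of $v$, the function \eqref{actor} is within $\tau^2\rho^2$ of $D(x,v)$. Its minimizer therefore minimizes $D$ over $\mathcal U(x)$ up to $2\tau^2\rho^2\le2\tau^2\|x\|^2$. This proves \eqref{Dact} for $\|x\|\ge\rho$, and (P4) extends it to $\mathcal B(\rho)$.

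Suppose that $V^*$ is differentiable at $x$, and let $v=\widehat u_0(x,\hT(t))$. Completing the square and using \eqref{Hpos},
\begin{align*}
R(v-u_0^*(x))^2&=r(x,v)+V_x^*(x)F(x,v)-H(x,V_x^*(x))\\
&\le\tau^{-1}D(x,v)+c\|x\|\,\varpi_x(c\tau\|x\|).
\end{align*}
With \eqref{Dact}, this gives (iv).

\smallskip
On each sampling interval, the equations for $(x,z,\hx,\hx_{n+1},\psi)$ are locally Lipschitz and drive \eqref{critic} in cascade. So the closed loop has a unique local solution. Let $[0,T^*)$ be the maximal interval on which it exists and $\|x\|<\Lambda_1$. Define the compensation error
\begin{equation}\label{d}
d=x_{n+1}+g_0(x)(u-u_0),\qquad\text{so that}\qquad\dot x=F(x,u_0)+Bd,\quad u_e=u_0+d/g_0(x).
\end{equation}
Write $\mu_k=\mu(t_k)$ and $t_*=\sqrt{\varepsilon_0}$. We take $\mu^*\le\tau$. Then $t_*\le\mu_0\le\tau$, and $\varepsilon\le\mu^2$ at all times.

\smallskip
\emph{Step 5): For small $\mu^*$ and any $a\in[0,1]$, (i) holds on $[t_*,T^*)$, and}
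\begin{equation}\label{dint}
\Big|\int_{t_k}^td\,\Big|+\int_{t_k}^td^{\,2}\le c'\mu_k\qquad(t_k\le t\le t_{k+1},\ t<T^*).
\end{equation}

On $[0,T^*)$ we have $(x,z,\omega)\in\Xi$, $|u|\le M$ and $|u_0|\le K\Lambda_1$. Hence $\dot x$, $\dot z$, $d$ and $\mu\dot\psi$ are bounded by $c'$. The input $u$ is continuous, also at sampling instants, and $|\dot u|\le c'/\mu$. By A1, $x_{n+1}$ is locally Lipschitz in time, with $|\dot x_{n+1}|\le c'/\mu$.

Put $\eta_i=\mu(x_i-\hx_i)/\varepsilon^{n+2-i}$ for $1\le i\le n+1$. Then
\[
\dot\eta=\varepsilon^{-1}E\eta+\vartheta,
\]
where the Hurwitz matrix $E$ has first column $-[l_1,\dots,l_{n+1}]\T$, ones on the superdiagonal, and zeros elsewhere. The vector $\vartheta$ is the sum of three contributions:
\begin{itemize}
\item $a(2n+3-2i)\eta_i$ in each row $i$, from the varying scale;
\item $\mu\varepsilon^{-2}[f_0(x)-f_0(\ox)+(g_0(x)-g_0(\ox))u]$ in row $n$;
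\item $\mu\dot x_{n+1}/\varepsilon$ in row $n+1$.
\end{itemize}
Projection onto $\X_1$ is nonexpansive, so $\|x-\ox\|\le\|x-\hx\|\le\varepsilon^2\|\eta\|/\mu$. Thus $\|\vartheta\|\le c'\|\eta\|+c'/\varepsilon$. Let $PE+E\T P=-I$ and $Y=\eta\T P\eta$. For small $\mu^*$ there are constants $k_1,k_2$ of type $c'$ with $\dot Y\le-\varepsilon^{-1}(k_1Y-k_2)$. Therefore
\[
Y(t)\le k_2/k_1+Y(0)e^{-k_1t/\varepsilon_0},\qquad Y(0)\le c'\varepsilon_0^{-2n-2}.
\]
For $t\ge\sqrt{\varepsilon_0}$ the bound is at most $c'$. This proves (i).

By \eqref{M}, $|x_{n+1}|\le M'$, so $|\ox_{n+1}-x_{n+1}|\le|\hx_{n+1}-x_{n+1}|$. For $t\ge t_*$, \eqref{comp} and (i) now give
\begin{equation}\label{psi}
\mu\dot\psi=d+e,\qquad|e|\le c'\varepsilon/\mu\le c'\mu\le\tfrac12,
\end{equation}
where the last inequality holds for small $\mu^*$. Moreover,
\[
d=\chi+gM\sin\psi,\qquad\chi=\Delta f-g_0(x)u_0,\qquad|\chi|\le M|g|-1 .
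\]
The sign of $g$ is constant along the solution. At the levels of $\psi$ where $\sin\psi=\operatorname{sign}g$ we have $\mu\dot\psi\ge\frac12$, so they cannot be crossed downward. At the levels where $\sin\psi=-\operatorname{sign}g$ we have $\mu\dot\psi\le-\frac12$, so they cannot be crossed upward. Each family has period $2\pi$. Hence $\tilde\psi=\psi-\psi(t_*)$ satisfies $|\tilde\psi|\le2\pi$ on $[t_*,T^*)$, for either sign of $g$.

Inside a sampling interval $u_0$ is constant, so $\dot\chi$ and $\dot g$ are bounded by $c'$. Put $\Phi=\chi\tilde\psi-gM\cos\psi$. Then $|\Phi|\le c'$ and $\dot\Phi=d\dot\psi+\dot\chi\tilde\psi-\dot gM\cos\psi$. Using \eqref{psi} and $|\dot\mu|\le\mu$, we find for $t\ge t_*$ that
\[
\big|d-(\mu\tilde\psi)^{\textstyle\cdot}\big|\le c'\mu,\qquad\big|d^{\,2}-(\mu\Phi)^{\textstyle\cdot}\big|\le c'\mu .
\]
Integration gives \eqref{dint} for the part of the interval after $t_*$. The remaining part $[0,t_*]$ has length at most $\mu_0$, and $|d|\le c'$ there.

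\smallskip
\emph{Step 6): For small $\tau^*$ and $\mu^*$, $T^*=\infty$, and (ii) and (v) hold.}

Write $X_k=x(t_k)$, $\overline X_k=\ox(t_k)$, $V_k=V^*(X_k)$ and $I_k=\int_{t_k}^{t_{k+1}}r(x,v_k)\,dt$. All times below are less than $T^*$. For $k\ge1$, (i) gives $\|\overline X_k-X_k\|\le c'\mu_k$. Hence $|v_k|\le K\|X_k\|+c'\mu_k$ for every $k\ge0$. By \eqref{d}, \eqref{dint} and Gronwall's inequality,
\begin{equation}\label{inter}
\|x(t)-X_k\|\le c\tau\|X_k\|+c'\mu_k\qquad(t_k\le t\le t_{k+1}).
\end{equation}
Inserting this in the integral form of \eqref{d} gives, for $k\ge1$,
\[
\|X_{k+1}-\overline X_k-\tau F(\overline X_k,v_k)\|\le c\tau^2\|X_k\|+c'\mu_k .
\]
We use Young's inequality in the form $c'\mu_k\|X_k\|\le\tau^2\|X_k\|^2+c'\mu_k^2$. With (P2), it shows that each of the three quantities
\[
|V_{k+1}-V^*(\overline X_k+\tau F(\overline X_k,v_k))|,\qquad|V_k-V^*(\overline X_k)|,\qquad|I_k-\tau r(\overline X_k,v_k)|
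\]
is at most $c\tau^2\|X_k\|^2+c'\mu_k^2$. Applying \eqref{Dact} at $\overline X_k$, we obtain
\[
V_{k+1}-V_k+I_k\le c\tau^2\|X_k\|^2+c'\mu_k^2\qquad(k\ge1).
\]
For small $\tau^*$, \eqref{inter} gives $\|X_k\|\le2\|x(t)\|+c'\mu_k$ on the sampling interval. Hence
\begin{equation}\label{low}
\tau\|X_k\|^2\le cI_k+c'\mu_k^2 .
\end{equation}
It follows that
\begin{equation}\label{key}
V_{k+1}\le V_k-(1-c\tau)I_k+c'\mu_k^2\qquad(k\ge1).
\end{equation}
On the first interval, \eqref{inter} and (P2) give
\begin{equation}\label{first}
V_1\le(1+c\tau)V_0+c'\mu_0^2,\qquad I_0\le c\tau V_0+c'\mu_0^2 .
\end{equation}

Take $\tau^*$ so small that $c\tau\le\frac12$ in \eqref{key}. By \eqref{low} and $V_k\le c\|X_k\|^2$, there is $\alpha\in(0,1]$, of type $c$, such that $V_{k+1}\le e^{-4\alpha\tau}V_k+c'\mu_k^2$ for $k\ge1$. If $a\le\alpha$, then $\mu_j^2\le e^{2\alpha\tau(k-j)}\mu_k^2$ for $j\le k$. Summing a geometric series and using \eqref{first},
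\begin{equation}\label{Vk}
V_k\le(1+c\tau)e^{-4\alpha t_k}V_0+c'\mu_k^2 .
\end{equation}
Reduce $\tau^*$, and then $\mu^*$, so that the right side is at most $\overline V(\Lambda_0)+1$. By (P2) and \eqref{radii}, $\|X_k\|\le\Lambda_1-1$. After a further reduction, \eqref{inter} gives $\|x\|\le\Lambda_1-\frac12$ on $[0,T^*)$. If $T^*$ were finite, all other states would be bounded on $[0,T^*)$ by A2 and Steps~2 and~5. The solution could then be continued with $\|x\|<\Lambda_1$, a contradiction. Hence $T^*=\infty$, and (ii) follows from \eqref{Vk}, (P2) and \eqref{inter}.

Finally, summing \eqref{key} and using \eqref{first} gives
\[
\sum_{t_k\le T}I_k\le(1+c\tau)V_0+c'\sum_{t_k\le T}\mu_k^2 .
\]
By \eqref{d}, $r(x,u_e)\le(1+\tau)r(x,u_0)+c'd^{\,2}$. Also $\sum_{t_k\le T}\mu_k\le\mu_0+\tau^{-1}\int_0^T\mu\,dt$. With \eqref{dint}, these prove (v). Letting $T\to\infty$ gives \eqref{final}. \hfill$\blacksquare$

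\emph{Remark 2:} Take $a=0$, fix $\mu_0$, and let $\varepsilon_0\to0$. Then (i) gives the first conclusion of \cite[Theorem~1]{RLX}, and (ii) and (iii) imply the second. The ultimate bound $c'\mu_0$ on the state contains no approximation error. Once the basis is adequate, this bound can be made arbitrarily small without adding basis functions. \hfill$\blacksquare$

\emph{Remark 3:} Suppose, as in \cite{RLX}, that $V^*=\Theta\T\phi+\kappa$ is $C^1$. The basis requirement in (T1) then holds when $\kappa$ is small in $C^1(\X)$, and it holds for every $s$ when $\kappa=0$. If the basis functions are linearly independent on $\X_2$, then \eqref{unif} bounds $\|\hT(t)-\Theta\|$ by a basis-dependent multiple of $s^{1/(n^2+n+2)}$. The policy error in (iv) tends to zero uniformly on $\X_1$ as $\tau\to0$. It is $O(\sqrt\tau\,\|x\|)$ if $V_x^*$ is locally Lipschitz. \hfill$\blacksquare$

\emph{Remark 4:} The theorem concerns the redesigned controller, not the update laws of \cite{RLX}. It is semiglobal, and \eqref{M} uses bounds on the uncertainty, including a lower bound on $|g|$. Rule (T3) makes the critic accurate within one sampling period. This is possible because simulation of experience uses only the nominal model; the method is not model-free. Rules (T2) and (T3) can be checked from known data, whereas (T1) and the thresholds on $\tau,\rho,s,\mu_0$ are ``sufficiently rich'' and ``sufficiently small'' conditions. The sizes of the basis and the grid may grow very quickly with $n$. The case $a>0$ uses unbounded gains and presumes noise-free measurements. \hfill$\blacksquare$

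\section{Examples}

The two examples below explain why the compensator, the critic and the actor were changed.

\subsection{Example 1}

Let $\dot x=\omega+gu$ with an unknown constant $g\ne0$. Take $f_0=0$, $g_0=1$, $r=x^2+v^2$ and $\phi=x^2$, so that $V^*=x^2$ and $\Theta=1$.

Assumption~A3 of \cite{RLX} requires $0<g<2$. With the unsaturated static compensation law, the fast observer error dynamics have characteristic polynomial $\lambda^2+l_1\lambda+l_2g$; see \cite{CHZ}. For $g<0$ this polynomial has a positive root for every admissible $l_1,l_2$. Theorem~1 covers both signs with one controller.

The BE is $\delta(x,\theta)=(1-\theta^2)x^2$. It vanishes identically at $\theta=-1$, whose greedy policy $v=x$ is destabilizing. The regressors there are $\nabla_\theta\delta(x^i,-1)=2(x^i)^2$, so they have full rank if some $x^i\ne0$. Thus a zero BE together with full rank does not identify the optimal weight. In contrast, \eqref{critic} has a single limit for all initial weights, including $-1$. By \eqref{sub} and \eqref{cmp}, it satisfies
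\[
1-s/b\le\Theta^\circ\le\sqrt{1+3s/\Lambda^2},\qquad b=(\Lambda_1+2)^2/3 .
\]

\subsection{Example 2}

Let $n=2$, $f_0=0$ and $r=\|x\|^2+v^2$. Put $p=[2,0]\T$, and let $\mathcal D$ be the closed unit disc centred at $p$. Let $g_0$ be smooth and positive, equal to $\sigma=10^{-5}$ for $\|x-p\|\le\frac14$, and equal to $1$ for $\|x-p\|\ge\frac12$. A different example with a nondifferentiable value function is given in \cite{KV}.

\emph{Proposition 1:} The function $V^*$ is not differentiable at some point of $\mathcal D$. Moreover, every locally Lipschitz policy $v=\pi(x)$ has cost greater than $3V^*(x)$ from some $x\in\mathcal D$.

\emph{Proof:} On $\partial\mathcal D$, the input $v=2-x_1$ moves the state along the circle. It reaches $[1,0]\T$ within time $2\pi$, with $r\le10$. From there, the motion $x_1=(1+t)e^{-t}$ stays where $g_0=1$ and costs $7/4$. Hence $V^*\le20\cdot3.15+7/4<65$ on $\partial\mathcal D$.

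A pair from $p$ with finite cost $J$ reaches the circle $\|x-p\|=\frac14$ at a first time $T$. Until then $r\ge1+v^2$, so $T\le J$ and $\int_0^T|v|\,dt\le J/2$. Thus $|x_2|\le\sigma J/2$ and $|x_1-2|\le\sigma J^2/2$ on $[0,T]$. It follows that $J(J+1)\ge1/(2\sigma)=50000$, so $V^*(p)\ge223$.

The maximum of $V^*$ over $\mathcal D$ is therefore attained at an interior point $x$. Take $\Lambda_0=3$, so that $\mathcal D\subset\X_0$. If $V^*$ were differentiable at $x$, its gradient would vanish. Then (P3) would give $\tau Q(x)\le o(\tau)$ as $\tau\to0$, contradicting $Q(x)\ge1$.

Now follow the closed-loop trajectory of the policy backward from $p$. If it meets $\partial\mathcal D$ at a point $x$, the forward trajectory from $x$ passes through $p$. Its cost is then at least $223>3V^*(x)$. (By \eqref{c0}, a trajectory that escapes in finite time has infinite cost.) Otherwise the backward trajectory stays in $\mathcal D$ forever. Since $r\ge1$ there, the cost of the policy is unbounded on $\mathcal D$, while $V^*$ is bounded. \hfill$\blacksquare$

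The usual actor $-\frac1{2R}g_0B\T\phi_x\T\theta$, with locally Lipschitz $\phi_x$ and any fixed weight $\theta$, is such a policy. On this model it is more than three times worse than optimal at some initial state, however large the basis is, even with full state measurement and no uncertainty. Since $V^*\ge c_0$ on $\mathcal D$, \eqref{final} shows that the controller of Section~III can be tuned to give $J(x,u_e)\le1.01\,V^*(x(0))$ for all $x(0)\in\mathcal D$. It does so by output feedback and in the presence of the uncertainty.

\section{Conclusion}

For the plants studied in \cite{RLX}, learning-based disturbance rejection needs neither a small control gain mismatch, nor a rank condition along the learning trajectory, nor a smooth value function. A periodic compensator, a convex critic and a lookahead actor give exponential estimates and a uniform near-optimal cost bound. We have not determined the best exponent in \eqref{unif}, and we have not treated measurement noise or learning that is slow relative to the plant.

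\end{document}
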